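\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\keywords{Miller's theorem, disjoint refinement, revised GCH, density,
  countably complete ideal, filtration}

\begin{document}
\title{An elementary proof of Kojman's splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kojman extended Miller's splitting theorem, in ZFC, to
  $\rho$-uniform families that satisfy $C(\rho^+,\nu)$, where $\nu$ is
  any cardinal and $\rho\ge\beth_\omega(\nu)$. His proof rests on
  Shelah's revised GCH theorem. We give a short proof of the full
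  splitting theorem which assumes only basic cardinal arithmetic.

  The covering property that is needed from the revised GCH is proved
  here in about a page, from one transfinite recursion and the
  pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\lambda^n=\lambda$, for infinite $\lambda$ and finite
$n>0$, is behind many inductive constructions in infinite
combinatorics. It fails for arbitrarily large $\lambda$ once $n$ is
replaced by an infinite cardinal. Shelah's revised GCH theorem
\cite{sh460} provides a substitute: if $\mu$ is an uncountable strong
limit cardinal and $\lambda\ge\mu$, then for all large enough regular
$\tau<\mu$ there are $\lambda$ subsets of $\lambda$ of size $\tau$ such
that any subset of size $\tau$ is covered by fewer than $\tau$ of them.

Kojman \cite{kojman} applied this to a classical problem. A family of
sets is \emph{$\rho$-uniform} if its members have size $\rho$, and it
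satisfies $C(\rho^+,\nu)$ if no set of size $\nu$ is contained in more
than $\rho$ of its members. Miller \cite{miller} showed how to split
such families when $\rho$ is infinite and $\nu$ is finite. Results for
infinite $\nu$ were obtained under additional axioms by Erd\H os and
Hajnal \cite{eh}, by Komj\'ath \cite{komjath}, and by Hajnal, Juh\'asz
and Shelah \cite{hjs}. The main theorem of \cite{kojman}, which is
Theorem \ref{main} below, gives a strong form of disjoint refinement in
ZFC for every $\nu$ and every $\rho\ge\beth_\omega(\nu)$. Soukup
\cite{soukup} proved a related theorem on essential disjointness, also
from the revised GCH.

Kojman's argument passes from the revised GCH to the arithmetic of a
density function, from there to a filtration theorem for anti-monotone
set functions, and finally to an induction on the size of the family.
Most of its depth is in the first ingredient, which is quoted. The
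proof given here includes that ingredient and quotes no theorem.

Section \ref{cover} contains the main simplification. The closest
earlier argument is Shelah's proof of the revised GCH in
\cite[\S1]{sh829}, which already avoids the pcf theorem and is
presented by Abraham and Magidor in \cite{am}. (For a simplification of
the pcf approach see Eisworth \cite{eisworth}.) We keep Shelah's plan:
argue by induction on $\lambda$, obtain a countably complete ideal $J$
from a failure of covering, represent $\lambda$ by functions that
differ modulo $J$, and transfer the covering property from the
coordinates to $\lambda$. In that proof the representation comes from a
study of the cardinal $T_J(f)$, the supremum of the sizes of families
of pairwise $J$-different functions below $f$. We dispense with this
study. We choose $\lambda^+$ functions greedily, each one minimal among
those that differ from its predecessors, and attach a second ideal to
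each. Then $\lambda+1$ functions that carry the same two ideals supply
all that the transfer needs. Attaching an ideal to a function and
counting the ideals is a device from the circle of ideas around the
Galvin--Hajnal theorem \cite{gh}, but no ranks are used here.

Sections \ref{filt} and \ref{split} follow the method of Miller and
Kojman, with some economies. Closures are reached in $\omega$ steps, no
general theory of closure operators is needed, and finite and infinite
$\nu$ are treated together.

\section{Covering and density}\label{cover}

Until Corollary \ref{density}, $\mu$ is an uncountable strong limit
cardinal of countable cofinality. For partial functions $f,g$ we write
$[f=g]$ for the set of points at which both are defined and equal, and
likewise $[f<g]$ and $[f\ge g]$. An \emph{ideal} on $\theta$ always
means a nonempty family of subsets of $\theta$ that is closed under
subsets and \emph{countable} unions and does not have $\theta$ as a
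member.

\begin{definition}
\begin{enumerate}
\item A family $H$ of functions \emph{$\kappa$-covers} a function $g$
  if $\dom g$ is the union of at most $\kappa$ sets $[g=h]$ with
  $h\in H$.
\item A set $X$ is \emph{$\kappa$-good} if for every infinite cardinal
  $\tau<\mu$ some family of at most $|X|$ functions from $\tau$ to $X$
  $\kappa$-covers every function from $\tau$ to $X$.
\end{enumerate}
\end{definition}

Being $\kappa$-good depends only on $|X|$, and persists when $\kappa$
is increased.

\begin{lemma}\label{minimal}
  Suppose a family $H$ of functions from $\theta$ to $\lambda$ does not
  $\aleph_0$-cover some $g:\theta\to\lambda$. Then there are
  $f:\theta\to\lambda$ and ideals $J\su I$ on $\theta$ such that:
\begin{enumerate}
\item[(a)] $[f=h]\in J$ for every $h\in H$;
\item[(b)] if $k$ is a partial function from $\theta$ to $\lambda$,
  $k<f$ on $\dom k$ and $\dom k\notin I$, then $[k=h]\notin J$ for some
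  $h\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
  Let $J$ consist of the subsets of countable unions of sets $[g=h]$
  with $h\in H$. It is an ideal by the assumption on $g$. Call a
  partial function $k$ from $\theta$ to $\lambda$ \emph{new} if
  $[k=h]\in J$ for all $h\in H$. Thus $g$ is new. The relation
  $[k\ge k']\in J$, that is, ``$k<k'$ almost everywhere'', is well
  founded on total functions: an infinite descending sequence would
  descend at every point outside a countable union of members of
  $J$. Let $f$ be minimal in this relation among the new total
  functions. Then (a) holds.

  Put $B\su\theta$ in $I$ if there is a new $k$ with $k<f$ on $\dom k$
  and $B\sm\dom k\in J$. Then (b) holds, $J\su I$ (take $k$ empty), and
  $I$ is closed under subsets. If $k_n$ witnesses $B_n\in I$ for
  $n<\omega$, let $k(i)=k_n(i)$ for the least $n$ with $i\in\dom
  k_n$. Since $[k=h]\su\bigcup_n[k_n=h]$, the function $k$ is new, and
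  it witnesses $\bigcup_nB_n\in I$. Finally $\theta\notin I$, because a
  witness, extended by zero to all of $\theta$, would contradict the
  minimality of $f$.
\end{proof}

The next theorem is a form of Shelah's revised GCH theorem for $\mu$.

\begin{theorem}\label{good}
  Every cardinal $\lambda$ is $\kappa$-good for some infinite
  $\kappa<\mu$.
\end{theorem}

\begin{proof}
  We use induction on $\lambda$. If $\lambda<\mu$, the constant
  functions show that $\lambda$ is $(\lambda+\aleph_0)$-good. Let
  $\lambda\ge\mu$. We may assume that $\lambda$ is not $\aleph_0$-good;
  let $\theta<\mu$ be a value of $\tau$ for which the definition fails.

  For $\alpha<\lambda^+$ choose $f_\alpha,J_\alpha,I_\alpha$ recursively
  by applying Lemma \ref{minimal} to
  $H_\alpha=\{f_\beta:\beta<\alpha\}$. This is possible since
  $|H_\alpha|\le\lambda$. There are at most $2^{2^\theta}<\lambda$
  pairs of ideals on $\theta$, so one pair $(J,I)$ occurs at
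  $\lambda^+$ stages. Let $S$ be the set of the first $\lambda$ of
  these stages, let $\alpha$ be the next one, and put $a=f_\alpha$. Then
\begin{align}
  [f_\beta=f_\gamma]&\in J &&\text{for distinct }\beta,\gamma\in S,
  \label{different}\\
  [f_\beta\ge a]&\in I &&\text{for }\beta\in S.\label{below}
\end{align}
  Indeed, \eqref{different} is immediate from (a). For \eqref{below},
  let $k$ be the restriction of $a$ to $[a<f_\beta]$. By (a) at stage
  $\alpha$ we have $[k=h]\in J$ for all $h\in H_\beta$, so (b) at stage
  $\beta$ gives $[a<f_\beta]\in I$. Also $[a=f_\beta]\in J\su I$.

  Each $a(i)$ is an ordinal below $\lambda$, so the induction
  hypothesis applies to its cardinality. As $\cf\mu=\omega$ and $I$ is
  closed under countable unions, there are an infinite $\kappa<\mu$ and
  a set $B\su\theta$, $B\notin I$, such that $a(i)$ is $\kappa$-good for
  all $i\in B$. We show that $S$ is $\kappa^\theta$-good. This
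  suffices, since $|S|=\lambda$ and $\kappa^\theta<\mu$.

  Fix an infinite $\tau<\mu$. For $i\in B$ list functions
  $u^i_\xi:\tau\to a(i)$, for $\xi<a(i)$, which $\kappa$-cover every
  function from $\tau$ to $a(i)$. For $h\in H_\alpha$ and
  $C\su B\cap[h<a]$ with $C\notin J$, define $v_{h,C}:\tau\to S$ by
  letting $v_{h,C}(t)$ be the $\beta\in S$ such that
\begin{equation}\label{decode}
  f_\beta(i)=u^i_{h(i)}(t)\quad\text{for all }i\in C.
\end{equation}
  By \eqref{different} there is at most one such $\beta$; if there is
  none, use $\min S$. There are at most $\lambda\cdot2^\theta=\lambda$
  functions $v_{h,C}$. It remains to see that they
  $\kappa^\theta$-cover a given $g:\tau\to S$.

  For $i\in B$ choose $W_i\su a(i)$ of size at most $\kappa$ such that
  the functions $u^i_\xi$ with $\xi\in W_i$ cover
  $t\mapsto f_{g(t)}(i)$ wherever this value is below $a(i)$. For each
  $t<\tau$ we can then choose a function $k_t$ with domain
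  $B\cap[f_{g(t)}<a]$ such that
\[
  k_t(i)\in W_i\quad\text{and}\quad f_{g(t)}(i)=u^i_{k_t(i)}(t)
  \qquad\text{for all }i\in\dom k_t.
\]
  There are at most $\kappa^\theta$ distinct functions among the $k_t$.
  Let $k$ be one of them. It is below $a$ on its domain, and
  $\dom k\notin I$ by \eqref{below}. So (b) at stage $\alpha$ gives
  $h\in H_\alpha$ with $C:=[k=h]\notin J$. Whenever $k_t=k$, the ordinal
  $\beta=g(t)$ satisfies \eqref{decode}, and hence
  $v_{h,C}(t)=g(t)$. Taking one $v_{h,C}$ for each $k$ therefore covers
  $g$.
\end{proof}

From now on $\nu$ is an arbitrary cardinal and
$\mu=\beth_\omega(\nu)$, so $\mu=\aleph_0$ when $\nu$ is finite.

\begin{corollary}\label{density}
  For every cardinal $\lambda\ge\mu$ there is a cardinal
  $\kappa(\lambda)<\mu$ with the following property. If $|U|\le\lambda$,
  there is $\cD\su[U]^\nu$ with $|\cD|\le\lambda$ such that every subset
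  of $U$ of size greater than $\kappa(\lambda)$ contains a member of
  $\cD$.
\end{corollary}

\begin{proof}
  For finite $\nu$ take $\kappa(\lambda)=\nu$ and $\cD=[U]^\nu$. For
  infinite $\nu$, Theorem \ref{good} gives $\kappa=\kappa(\lambda)$ with
  $\nu\le\kappa<\mu$ such that $\lambda$ is $\kappa$-good. Let $H$
  witness this for $\tau=\kappa^+$, and assume $U\su\lambda$. Let $\cD$
  consist of the sets in $[U]^\nu$ that lie in the range of some member
  of $H$. Then $|\cD|\le\lambda\cdot2^\tau=\lambda$. If $Y\su U$ and
  $|Y|>\kappa$, take an injection $g:\tau\to Y$. As $H$ $\kappa$-covers
  $g$, some $h\in H$ agrees with $g$ at $\tau$ points. So the range of
  $h$ contains $\nu$ points of $Y$.
\end{proof}

\section{Filtrations by closed subfamilies}\label{filt}

In this section $\rho\ge\mu$, and $\cF$ is a $\rho$-uniform family that
satisfies $C(\rho^+,\nu)$.

\begin{definition}
  A subfamily $\cG\su\cF$ is \emph{$\kappa$-closed} if
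  $|A\cap\bigcup\cG|\le\kappa$ for all $A\in\cF\sm\cG$.
\end{definition}

\begin{lemma}\label{closure}
  For $\lambda\ge\rho$, every $\cG_0\su\cF$ of size at most $\lambda$ is
  contained in a $\kappa(\lambda)$-closed subfamily of size at most
  $\lambda$.
\end{lemma}

\begin{proof}
  Write $\kappa=\kappa(\lambda)$ and define
\[
  \cG_{n+1}=\cG_n\cup
  \Bigl\{A\in\cF:\bigl|A\cap\textstyle\bigcup\cG_n\bigr|>\kappa\Bigr\}.
\]
  If $|\cG_n|\le\lambda$, apply Corollary \ref{density} to
  $U=\bigcup\cG_n$. Each set that is added contains a member of $\cD$,
  and each member of $\cD$ lies in at most $\rho$ members of $\cF$. Thus
  $|\cG_{n+1}|\le\lambda$, and so $\cG=\bigcup_n\cG_n$ has size at most
  $\lambda$. If $A\in\cF\sm\cG$, then $A\cap\bigcup\cG$ is the union of
  an increasing $\omega$-sequence of sets of size at most $\kappa$, so
  it has size at most $\kappa$, whether $\kappa$ is finite or infinite.
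\end{proof}

\begin{lemma}\label{filtration}
  Suppose $|\cF|=\lambda>\rho$. Then $\cF$ is the union of an
  increasing chain $\langle\cG_\delta:\delta\in E\rangle$, with
  $E\su\lambda$, of subfamilies of size less than $\lambda$ such that,
  writing $\cG_{<\delta}=\bigcup\{\cG_\gamma:\gamma\in E\cap\delta\}$,
\begin{equation}\label{small}
  \bigl|A\cap\textstyle\bigcup\cG_{<\delta}\bigr|<\mu
  \quad\text{for all }\delta\in E\text{ and }A\in\cF\sm\cG_{<\delta}.
\end{equation}
\end{lemma}

\begin{proof}
  Choose a cofinal set $E\su\lambda\sm\rho$ such that, for each
  $\delta\in E$, the cardinals $\kappa(|\gamma|)$ with
  $\gamma\in E\cap\delta$ are bounded below $\mu$. If
  $\cf\lambda=\omega$, any cofinal set of order type $\omega$ will do.
  Otherwise take
  $E=\{\gamma\in\lambda\sm\rho:\kappa(|\gamma|)\le\beth_n(\nu)\}$ for an
  $n$ that makes this set cofinal.

  List $\cF$ in order type $\lambda$. By recursion on $\delta\in E$,
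  use Lemma \ref{closure} to choose a $\kappa(|\delta|)$-closed
  $\cG_\delta$ of size at most $|\delta|$ which contains $\cG_{<\delta}$
  and the first $\delta$ members of $\cF$. Given $\delta\in E$, let
  $\kappa<\mu$ bound $\kappa(|\gamma|)$ for $\gamma\in E\cap\delta$. If
  $A\in\cF\sm\cG_{<\delta}$, the sets $A\cap\bigcup\cG_\gamma$ for
  $\gamma\in E\cap\delta$ form an increasing chain of sets of size at
  most $\kappa$. Order their union by first appearance, well ordering
  the points that appear together. Every proper initial segment has
  size at most $\kappa$, so the union has size at most $\kappa^+<\mu$.
\end{proof}

\section{The splitting theorem}\label{split}

\begin{theorem}[Kojman \cite{kojman}]\label{main}
  Let $\nu$ be any cardinal, let $\rho\ge\beth_\omega(\nu)$, and let
  $\cF$ be a $\rho$-uniform family that satisfies $C(\rho^+,\nu)$. Then
  $\cF$ has an enumeration $\langle A_\alpha:\alpha<|\cF|\rangle$ for
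  which there are sets $d_\alpha$ such that:
\begin{enumerate}
\item[$(i)$] the sets $d_\alpha$ are pairwise disjoint and
  $d_\alpha\in[A_\alpha]^\rho$ for all $\alpha<|\cF|$;
\item[$(ii)$] for all $\alpha<|\cF|$, fewer than $\rho$ ordinals
  $\beta<\alpha$ satisfy $A_\beta\cap d_\alpha\ne\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
  We use induction on $\lambda=|\cF|$, and write $d_A$ for the set
  assigned to $A$.

  If $\lambda\le\rho$, list $\cF\times\rho$ in order type at most
  $\rho$. At the step $(A,\xi)$ put into $d_A$ a point of $A$ that has
  not been used before; fewer than $\rho$ points have been used. This
  gives $(i)$, and $(ii)$ holds for any enumeration of type $\lambda$.

  If $\lambda>\rho$, take the chain from Lemma \ref{filtration}. The
  layers $\cG_\delta\sm\cG_{<\delta}$, for $\delta\in E$, partition
  $\cF$. Each has size less than $\lambda$ and inherits the
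  hypotheses, so each has an enumeration and sets $d'_A$ that satisfy
  $(i)$ and $(ii)$. Concatenate these enumerations in the order of $E$.
  Every proper initial segment of the result lies in some $\cG_\delta$,
  so the order type is $\lambda$. For $A\in\cG_\delta\sm\cG_{<\delta}$
  let
\[
  d_A=d'_A\sm\textstyle\bigcup\cG_{<\delta}.
\]
  By \eqref{small} fewer than $\mu\le\rho$ points were removed, so
  $|d_A|=\rho$. The set $d_A$ misses every member of every earlier
  layer. Hence $(i)$ and $(ii)$ have to be checked only within a single
  layer, where they follow from $d_A\su d'_A$.
\end{proof}

\bigbreak
\noindent\textbf{Concluding remarks.} The corollaries that
\cite{kojman} draws from Theorem \ref{main}, on disjoint refinements and
on list conflict-free colorings, now also have proofs that quote no
result of pcf theory. Theorem \ref{good} itself gives the revised GCH,
as stated in the introduction, for every uncountable strong limit $\mu$
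of countable cofinality. If $\lambda\ge\mu$ is $\kappa$-good and
$\kappa<\tau<\mu$, take the ranges of the witnessing functions on
$\tau$, enlarged to size $\tau$. Any subset of $\lambda$ of size $\tau$
is covered by at most $\kappa$ of them. The reduction of the general
revised GCH to this case is discussed in \cite[\S2]{matet}.

\end{document}
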